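# Carleson measures and the Berezin transform in weakly pseudoconvex domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that in every bounded pseudoconvex domain of $\mathbb C^n$ with Lipschitz boundary the Berezin transform detects the Carleson measures of the Bergman space, up to a power of the logarithm of the boundary distance. No finite type or convexity hypothesis is needed. A power of the logarithm is unavoidable, even for smooth boundaries, but there is no loss at all in polynomial preimages of convex domains. We also describe Carleson measures of $A^p$ for $0<p\le 2$, and uniformly discrete sequences, by means of the pluricomplex Green function.

## 0. Introduction

Let $D\subset\subset\mathbb C^n$ be a domain, $\nu$ the Lebesgue measure, and $A^p(D)$ the space of holomorphic functions in $L^p(D,\nu)$. By a *measure* we mean a positive Borel measure on $D$, finite on compact sets. Following the terminology originating from [C], $\mu$ is a *Carleson measure* of $A^p(D)$ if $\int|f|^p\,d\mu\le C\|f\|_p^p$ for all $f\in A^p(D)$.

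For $p=2$ one can test this inequality on the normalized Bergman kernels $k_z=K(\cdot,z)/\sqrt{K(z,z)}$. Thus the *Berezin transform*
$$B\mu(z)=\int_D|k_z|^2\,d\mu$$
of a Carleson measure is bounded. The basic question is whether this test is sufficient.

In the disk and in the ball, Carleson measures are described by the work of Hastings [H], Luecking [Lu], and Duren and Weir [DW]; for strongly pseudoconvex domains see Li [Li] and Cima and Mercer [CM]. Abate and Saracco [AS] proved that in strongly pseudoconvex domains the Berezin test is sufficient, and is equivalent to a condition on Kobayashi balls. Their theorem underlies the theory of Toeplitz operators developed in [ARS], and Abate [A] suggested that this theory should extend to finite type domains, and possibly to less smooth ones.

Extensions are known for convex domains of finite type [LLW], for a special class of pseudoconvex domains [T], and for domains with bounded intrinsic geometry in the sense of Zimmer [Z] (see [To] and its references). They depend on precise information on the kernel or on invariant balls, which is not available in general, even for real analytic boundaries in $\mathbb C^3$. Our main result needs no such information. Put
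$$d(z)=d(z,\partial D),\qquad \ell(z)=1+|\log d(z)|.$$
Then (see Theorem 2.3 and Corollary 2.4):

**Theorem 0.1:** *Let $D\subset\subset\mathbb C^n$ be a pseudoconvex domain with Lipschitz boundary. There is $C>0$ such that, for every measure $\mu$ and every $f\in A^2(D)$,*
$$\int_D|f|^2\,\frac{d\mu}{\ell^{\,n^2}B\mu}\le C\|f\|_2^2.$$
*In particular, if $B\mu$ is bounded then $\ell^{-n^2}\mu$ is a Carleson measure of $A^2(D)$, and if $\ell^{\,n^2}B\mu$ is bounded then $\mu$ is one.*

A power of the logarithm is the true size of the gap between the two conditions (see Section 4):

**Theorem 0.2:** *There are a pseudoconvex domain $D\subset\subset\mathbb C^4$ with $C^\infty$ boundary and a finite measure $\mu$ with bounded Berezin transform such that, for every $\gamma<1/7$, the measure $\ell^{-\gamma}\mu$ is not a Carleson measure of $A^2(D)$.*

On the other hand, the gap closes in a large class of domains (see Theorem 2.5):

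**Theorem 0.3:** *Let $F\colon\mathbb C^n\to\mathbb C^N$ be a polynomial map, $\Omega\subset\subset\mathbb C^N$ a convex domain, and $D$ a bounded component of $F^{-1}(\Omega)$. Then $\mu$ is a Carleson measure of $A^2(D)$ if and only if $B\mu$ is bounded.*

This covers bounded polynomial polyhedra and all bounded domains $\{\sum|P_j|^2<1\}$ with $P_j$ polynomials. Among the latter are finite type domains whose invariant metrics are not comparable [E].

There is also a geometric description, in which the pluricomplex Green function $g_x$ with pole $x$ replaces the Kobayashi distance. Put $K_p(x)=\sup\{|f(x)|^p:\|f\|_p\le1\}$, so that $K_2(x)=K(x,x)$, and
$$\hat\mu_{p,r}(y)=\int_{\{x\,:\,g_x(y)<\log r\}}K_p(x)\,d\mu(x).$$
Then (see Lemma 2.1 and Theorem 2.2):

**Theorem 0.4:** *Let $D\subset\subset\mathbb C^n$ be a pseudoconvex domain with Lipschitz boundary, $0<p\le2$ and $0<r<1$. If $\hat\mu_{p,r}$ is bounded then $\mu$ is a Carleson measure of $A^p(D)$. Conversely, every Carleson measure of $A^p(D)$ satisfies $\hat\mu_{p,r}\le C\ell^{\,n^2}$.*

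In Section 3 we apply this to uniformly discrete sequences and to their speed of escape to the boundary.

We never estimate the Bergman kernel off the diagonal. The value $f(x)$ is controlled by the mass of $f$ on a sublevel set of $g_x$. The main point is that the kernels $k_x$ of all the points $x$ whose sublevel sets contain a given point $y$ lie close to a single space of dimension $O(\ell(y)^{n^2})$. In finite dimension, the Berezin transform controls the trace.

We do not determine the best exponent in Theorem 0.1, nor whether the logarithm can be dropped in every domain of finite type.

## 1. The intrinsic geometry of pseudoconvex domains

In this section we study the sublevel sets of the Green function, and the behavior of holomorphic functions on them. Unless otherwise stated, $D\subset\subset\mathbb C^n$ is pseudoconvex with Lipschitz boundary. After a dilation we can assume that its diameter is less than 1. The letters $c$, $C$ denote positive constants depending only on $D$ and on the fixed parameters $r$ and $p$.

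By Diederich and Fornæss [DF] in the $C^2$ case, and Harrington [Ha] in general, there are $\alpha>0$ and a plurisubharmonic function $\varrho$ on $D$ such that
$$c\,d^{\alpha}\le-\varrho\le C\,d^{\alpha}.\tag{1.1}$$
In Sections 1 and 2 the boundary regularity enters only through (1.1).

The *Green function* $g_x$ is the supremum of the negative plurisubharmonic functions $u$ on $D$ with $u(z)\le\log|z-x|+O(1)$ near $x$. It is itself such a function, and
$$\log|z-x|\le g_x(z)\le\log\frac{|z-x|}{d(x)}.\tag{1.2}$$

We recall some facts valid in every bounded hyperconvex domain; see [De] and [Kl]. The function $\exp g_x(z)$ is continuous in $(x,z)$, and $g_x$ tends to 0 at $\partial D$. With $dd^c=\frac i\pi\partial\bar\partial$, the measure $(dd^cg_x)^n$ is the Dirac mass $\delta_x$; in particular $g_x$ is maximal in $D\setminus\{x\}$. For $T>0$, $(dd^c\max\{g_x,-T\})^n$ is a probability measure carried by $\{g_x=-T\}$. Finally, Błocki's inequality [B1] gives
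$$\int_D|g_x|^n\,(dd^cv)^n\le n!\,\|v\|_\infty^{n-1}\,|v(x)|\tag{1.3}$$
for every bounded continuous negative plurisubharmonic function $v$.

For $0<r<1$ we define the *Green ball* and the *dual Green ball*
$$U(x,r)=\{y\in D: g_x(y)<\log r\},\qquad V(y,r)=\{x\in D: y\in U(x,r)\}.$$
In convex domains both are Kobayashi balls, by Lempert's theorem. In general they differ, because the Green function is not symmetric.

The first two lemmas follow the method of Herbort [He2] and Błocki [B2]. We prove them in the form we need.

**Lemma 1.1:** *If $0<\eta\le1$ and $g_x(z)\le-\eta$, then $d(z)\ge c\,d(x)\,(\eta/\ell(x))^{1/\alpha}$.*

*Proof:* This is clear if $|z-x|\le d(x)/2$. Put $A=C\ell(x)d(x)^{-\alpha}$. If $C$ is large, (1.1) gives $A\varrho\le\log|\cdot-x|$ on the sphere of center $x$ and radius $d(x)/2$. Hence the function equal to $\log|\cdot-x|$ inside this sphere, and to $\max\{\log|\cdot-x|,A\varrho\}$ outside, is a competitor for $g_x$. So outside the sphere we have $|g_x|\le A|\varrho|\le CA\,d^\alpha$, and the assertion follows. ∎

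The next lemma shows that the lack of symmetry is only logarithmic.

**Lemma 1.2:** *If $y\in U(x,r)$ then $c\,\ell(x)\le\ell(y)\le C\ell(x)$, and*
$$g_y(x)\le-c\,\ell(y)^{1-n},\qquad c\,\ell(x)^{-1/\alpha}\le\frac{d(y)}{d(x)}\le C\ell(x)^{n/\alpha}.$$

*Proof:* Put $t=\min\{1,-\log r\}$. Lemma 1.1 gives the lower bound for $d(y)/d(x)$, and hence $\ell(y)\le C\ell(x)$.

Let $\sigma=d(x)^2/4$ and $\varepsilon=e^{-A\ell(x)}$. By Lemma 1.1 we can choose $A$, independent of $x$, so that $\varepsilon\le\sigma$ and $\{g_x\le-t/2\}\subset\{d>2\varepsilon\}$. We claim that
$$g_x(y+h)\le-t/4\qquad\text{whenever }|h|\le\varepsilon.\tag{1.4}$$
If $|y-x|\le\sigma$, this follows from (1.2). Otherwise $y$ belongs to
$$G=\{z\in D: d(z)>2\varepsilon,\ |z-x|>\sigma\}\subset\subset D\setminus\{x\}.$$
The function $u(z)=2g_x(z+h)-t/2$ is plurisubharmonic near $\overline G$. Where $d=2\varepsilon$ we have $u\le-t/2\le g_x$. Where $|z-x|=\sigma$, (1.2) gives $u\le2\log(2\sigma/d(x))=\log\sigma\le g_x$. By maximality $u(y)\le g_x(y)<-t$, and (1.4) follows.

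Now apply (1.3) to $v=\max\{g_y,\log\varepsilon\}$. By (1.2), the probability measure $(dd^cv)^n$ is carried by the closed ball of center $y$ and radius $\varepsilon$. Therefore
$$(t/4)^n\le n!\,(A\ell(x))^{n-1}\,|g_y(x)|,$$
that is, $g_y(x)\le-c\,\ell(x)^{1-n}$. Lemma 1.1 with pole $y$ then yields $d(x)\ge c\,d(y)\ell(x)^{-n/\alpha}$. Taking logarithms we get $\ell(x)\le\ell(y)+C\log\ell(x)+C$, and so $\ell(x)\le C\ell(y)$. ∎

We can now show that on a dual Green ball the Bergman space is almost finite dimensional. The proof is a quantitative form of the classical count of jets by the Schwarz lemma.

**Proposition 1.3:** *Fix $p>0$ and $r\in(0,1)$. For every $y\in D$ there are an integer $m\le C\ell(y)^{n^2}$ and a surjective linear map $J\colon A^p(D)\to\mathbb C^m$, continuous for locally uniform convergence, with the following property. For each $x\in V(y,r)$ there is a linear functional $\xi_x$ on $\mathbb C^m$ such that*
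$$|f(x)-\xi_x(Jf)|^p\le\frac{K_p(x)}{64\,m}\,\|f\|_p^p\qquad\text{for all }f\in A^p(D).\tag{1.5}$$

*Proof:* Write $\ell=\ell(y)$. By Lemma 1.2 we have $g_y\le-\eta$ on $V(y,r)$, with $\eta=c\,\ell^{1-n}\le1$. Put $G=\{g_y<-\eta/2\}$. Lemma 1.1 gives $d\ge e^{-C\ell}$ on $G$, so the submean property on Euclidean balls yields
$$\sup_G|f|^p\le e^{C\ell}\|f\|_p^p.$$
Let $M=\lceil A\ell^n\rceil$, with $A$ to be chosen. Let $Jf$ be the list of the Taylor coefficients of $f$ at $y$ of order less than $M$. Their number is $m\le M^n$.

Suppose that $h$ is holomorphic on $G$, with $|h|\le1$ and $Jh=0$. The function equal to $\max\{g_y,\ M^{-1}\log|h|-\eta/2\}$ on $G$, and to $g_y$ elsewhere, is a competitor for $g_y$. Hence $\log|h|\le M(g_y+\eta/2)$ on $G$, and $|h(x)|\le e^{-M\eta/2}$ for $x\in V(y,r)$.

By the Hahn–Banach theorem, evaluation at $x$ extends from $\ker J\subset H^\infty(G)$ to a functional on $H^\infty(G)$ of norm at most $e^{-M\eta/2}$. The difference between evaluation at $x$ and this extension vanishes on $\ker J$, so it has the form $\xi_x\circ J$. Therefore
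$$|f(x)-\xi_x(Jf)|^p\le e^{C\ell-pM\eta/2}\,\|f\|_p^p.$$
Since $M\eta\ge cA\ell$ and $K_p\ge1/\nu(D)$, we get (1.5) by taking $A$ large, independently of $y$. ∎

We close this section with a submean property. For $p=2$ it goes back to Chen [Ch] and Herbort [He1]; see [BL] for the sharp constant. To reach $p<2$ we use the iteration of Berndtsson and Păun [BP].

**Lemma 1.4:** *Let $D\subset\subset\mathbb C^n$ be any pseudoconvex domain, $0<p\le2$ and $0<r<1$. There is $C=C(n,p,r)$ such that, for all $x\in D$ and $f\in A^p(D)$,*
$$|f(x)|^p\le C\,K_p(x)\int_{U(x,r)}|f|^p\,d\nu.$$

*Proof:* Assume $f\not\equiv0$, and call $I$ the integral on the right. Consider the pseudoconvex domain
$$\mathcal D=\{(z,\tau)\in D\times\mathbb C: g_x(z)+\log|\tau|<0\}.$$
Its slice is $D$ for $|\tau|\le1$, and is $U(x,r)$ for $\tau=\tau_0=1/r$. Put $\omega=(1+|\tau-\tau_0|^2)^{-2}$.

The Ohsawa–Takegoshi theorem [OT] provides an absolute constant $C_0$ with the following property. If $\varphi$ is plurisubharmonic on $\mathcal D$, every holomorphic function $h$ on the slice $\tau=\tau_0$ with $\int|h|^2e^{-\varphi}<\infty$ has a holomorphic extension $H$ satisfying $\int_{\mathcal D}|H|^2e^{-\varphi}\omega\le C_0\int|h|^2e^{-\varphi}$.

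Let $A$ be the infimum of $\int_{\mathcal D}|H|^p\omega$ over the holomorphic extensions $H$ of $f|_{U(x,r)}$. It is finite, as $H(z,\tau)=f(z)$ shows. Given such an $H$, take $\varphi=(2-p)\log|H|$. We get an extension $H'$ with $\int|H'|^2|H|^{p-2}\omega\le C_0I$, and Hölder's inequality gives
$$\int|H'|^p\omega\le(C_0I)^{p/2}\Big(\int|H|^p\omega\Big)^{1-p/2}.$$
Hence $A\le C_0I$. Fix an extension $H$ with $\int|H|^p\omega\le2C_0I$, and put $Q(\tau)=H(x,\tau)$.

The slice over $\tau$ contains the ball of center $x$ and radius $d(x)/(1+|\tau|)$. So $Q$ is entire and $\int_{\mathbb C}|Q|^p(1+|\tau|)^{-2n-4}<\infty$. Thus $Q$ is a polynomial of degree at most $(2n+4)/p$, and
$$|f(x)|^p=|Q(\tau_0)|^p\le C\int_{|\tau|<1}|Q|^p\le CK_p(x)\int_{|\tau|<1}\int_D|H|^p\le CK_p(x)\,I.\qquad∎$$

## 2. Carleson measures

With the notation of Section 1, $\hat\mu_{p,r}(y)=\int_{V(y,r)}K_p\,d\mu$. We first prove the two halves of Theorem 0.4.

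**Lemma 2.1:** *Let $D\subset\subset\mathbb C^n$ be hyperconvex, $0<p\le2$ and $0<r<1$. Then, for every measure $\mu$ and every $f\in A^p(D)$,*
$$\int_D|f|^p\,d\mu\le C\int_D|f|^p\,\hat\mu_{p,r}\,d\nu.$$

*Proof:* Integrate the inequality of Lemma 1.4 against $\mu$, and apply Fubini's theorem on the open set $\{(x,y):g_x(y)<\log r\}$. ∎

**Theorem 2.2:** *Let $D\subset\subset\mathbb C^n$ be a pseudoconvex domain with Lipschitz boundary, $0<p\le2$ and $0<r<1$. If $\int|f|^p\,d\mu\le\Lambda\|f\|_p^p$ for all $f\in A^p(D)$, then $\hat\mu_{p,r}\le C\Lambda\,\ell^{\,n^2}$.*

*Proof:* Fix $y$, and take $m$, $J$ and $\xi_x$ as in Proposition 1.3. The image $S$ under $J$ of the closed unit ball of $A^p(D)$ spans $\mathbb C^m$. It is compact, by Montel's theorem and Fatou's lemma.

Following [KW], maximize the determinant on the convex hull of the matrices $vv^*$ with $v\in S$. Let $Q$ be a maximizer. Differentiating $\log\det((1-t)Q+t\,vv^*)$ at $t=0$ gives $v^*Q^{-1}v\le m$ for all $v\in S$. Write $mQ$ as a finite sum $\sum c_i(Jf_i)(Jf_i)^*$, with $\|f_i\|_p\le1$, $c_i\ge0$ and $\sum c_i=m$. By Cauchy–Schwarz, $\sup_S|\xi|^2\le\sum c_i|\xi(Jf_i)|^2$ for every linear functional $\xi$. Since $|\xi(Jf_i)|\le\sup_S|\xi|$ and $p\le2$, it follows that
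$$\sup_S|\xi|^p\le\sum c_i|\xi(Jf_i)|^p.$$
For $x\in V(y,r)$, use (1.5) twice, together with $|a+b|^p\le2(|a|^p+|b|^p)$:
$$K_p(x)\le2\sup_S|\xi_x|^p+\tfrac1{32}K_p(x)\le4\sum c_i|f_i(x)|^p+\tfrac3{32}K_p(x).$$
So $K_p\le5\sum c_i|f_i|^p$ on $V(y,r)$. Integrating against $\mu$ we obtain $\hat\mu_{p,r}(y)\le5m\Lambda$. ∎

We come to the main theorem. The function $B\mu$ is lower semicontinuous, and positive on the support of $\mu$. Hence $\mu/B\mu$ is a measure, with the convention $1/\infty=0$.

**Theorem 2.3:** *Let $D\subset\subset\mathbb C^n$ be a pseudoconvex domain with Lipschitz boundary, and $0<r<1$. Then, for every measure $\mu$ and every $y\in D$,*
$$\int_{V(y,r)}\frac{K(x,x)}{B\mu(x)}\,d\mu(x)\le C\ell(y)^{n^2}.\tag{2.1}$$
*Consequently $\mu/(\ell^{\,n^2}B\mu)$ is a Carleson measure of $A^2(D)$, with a constant independent of $\mu$.*

*Proof:* Take $m$ and $J$ as in Proposition 1.3, with $p=2$. Let $\Pi$ be the orthogonal projection of $A^2(D)$ onto $(\ker J)^\perp$; it has rank $m$. For $x\in V(y,r)$ and $f\in\ker J$, (1.5) gives $|\langle f,k_x\rangle|\le\|f\|_2/8$. Hence $\|\Pi k_x\|_2^2\ge3/4$.

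Put $E=V(y,r)\cap\{0<B\mu<\infty\}$, and let $d\lambda=K_2\,d\mu/B\mu$ on $E$. This measure is finite, because $V(y,r)\subset\subset D$ by Lemma 1.2. Consider the positive trace class operator
$$Sf=\int_E\langle f,k_x\rangle\,k_x\,d\lambda(x).$$
Using $2/(ab)\le a^{-2}+b^{-2}$ and the symmetry of $|K|$, we get
$$\operatorname{tr}S^2=\iint_{E\times E}\frac{|K(x,x')|^2}{B\mu(x)B\mu(x')}\,d\mu(x)\,d\mu(x')\le\int_E\frac1{B\mu(x)^2}\int_D|K(x,x')|^2\,d\mu(x')\,d\mu(x)=\lambda(E).$$
On the other hand,
$$\tfrac34\lambda(E)\le\int_E\|\Pi k_x\|_2^2\,d\lambda=\operatorname{tr}(\Pi S)\le\sqrt{m\operatorname{tr}S^2}.$$
Therefore $\lambda(E)\le2m$, which proves (2.1).

By Lemma 1.2, $\ell$ is comparable to $\ell(y)$ on $V(y,r)$. So the measure $\mu'=\mu/(\ell^{\,n^2}B\mu)$ satisfies $\widehat{\mu'}_{2,r}\le C$, and Lemma 2.1 completes the proof. ∎

On the scale of powers of $d$, the three conditions are therefore exactly equivalent.

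**Corollary 2.4:** *Let $D\subset\subset\mathbb C^n$ be a pseudoconvex domain with Lipschitz boundary, $\mu$ a measure, $s_0\in\mathbb R$ and $0<r<1$. The following statements are equivalent:*

(i) *$d^{-s}\mu$ is a Carleson measure of $A^2(D)$ for all $s<s_0$;*

(ii) *the Berezin transform of $d^{-s}\mu$ is bounded for all $s<s_0$;*

(iii) *$d^{-s}\hat\mu_{2,r}$ is bounded for all $s<s_0$.*

*Proof:* Every power of $\ell$ is $O(d^{-\varepsilon})$ for every $\varepsilon>0$. So the equivalence of (i) and (ii) follows from Theorem 2.3. By Lemma 1.2, on $V(y,r)$ the ratio $d/d(y)$ is bounded above and below by powers of $\ell(y)$. So the equivalence of (i) and (iii) follows from Lemma 2.1 and Theorem 2.2. ∎

**Remark 2.1:** The proofs above apply unchanged to the spaces $A^p(D,e^{-\varphi}\nu)$, where $\varphi$ is plurisubharmonic and $0\le\varphi\le C\ell$. This includes the weights $d^\beta$ with $\beta\ge0$.

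In the domains of Theorem 0.3, a space of polynomials of bounded degree can replace the space of jets, and the logarithm disappears.

**Theorem 2.5:** *Let $F\colon\mathbb C^n\to\mathbb C^N$ be a polynomial map, $\Omega\subset\subset\mathbb C^N$ a convex domain, and $D$ a bounded component of $F^{-1}(\Omega)$. Let $r>0$ be small enough, depending only on $N$. The following statements are equivalent:*

(i) *$\mu$ is a Carleson measure of $A^2(D)$;*

(ii) *$B\mu$ is bounded;*

(iii) *$\hat\mu_{2,r}$ is bounded.*

*The three bounds are comparable, with constants depending only on $n$, $N$, $r$ and $\deg F$.*

*Proof:* (i)$\Rightarrow$(ii) is obvious. The domain $D$ is hyperconvex, as one sees by composing $F$ with a bounded convex exhaustion of $\Omega$. So (iii)$\Rightarrow$(i) is Lemma 2.1.

(ii)$\Rightarrow$(iii): Fix $y\in D$ and put $a=F(y)$. The set $\{v:a+\lambda v\in\Omega\text{ for all }|\lambda|\le1\}$ is the open unit ball of a norm $\|\cdot\|$. By John's theorem there is a complex linear map $T$ with $\|v\|\le|Tv|\le\sqrt N\|v\|$. Put
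$$\Phi=T(F-a),\qquad G=\{z\in D:|\Phi(z)|<1/4\}.$$
The set $\{z\in D:|\Phi(z)|\le3/4\}$ is compact.

We first show that $U(x,r)\subset G$ for all $x\in V(y,r)$. Consider the Möbius distance
$$m_\Omega(a,b)=\sup\{|\phi(b)|:\phi\text{ holomorphic on }\Omega,\ |\phi|<1,\ \phi(a)=0\}.$$
Given $b\in\Omega\setminus\{a\}$, some point $a+e^{i\theta}(b-a)/\|b-a\|$ lies in $\partial\Omega$. A supporting hyperplane at that point gives a complex linear functional $\Lambda$ with $\operatorname{Re}\Lambda<1$ on $\Omega-a$ and $|\Lambda(b-a)|\ge\|b-a\|$. Using $\Lambda/(2-\Lambda)$ we obtain
$$m_\Omega(a,b)\ge\frac{\|b-a\|}{2+\|b-a\|}.$$
Moreover $\log m_\Omega(F(x),F(z))\le g_x(z)$. So if $y,z\in U(x,r)$ then $m_\Omega(a,F(z))<2r$, and this implies $z\in G$ when $r$ is small.

Next we prove that
$$\int_GK_2\,d\nu\le C.\tag{2.2}$$
Let $\mathcal P$ be the Hilbert space of entire functions $P$ with $\int_{\mathbb C^n}|P|^2(1+|\Phi|^2)^{-n-1}\,d\nu<\infty$. Its elements are polynomials of degree at most $(n+1)\deg F$, so its dimension is bounded independently of $y$.

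Fix a smooth function $\theta$ on $\mathbb C^N$, equal to 1 on the ball of radius $1/2$ and supported in the ball of radius $3/4$. For $x\in G$ extend $(\theta\circ\Phi)k_x$ by zero outside $D$, and put
$$\beta=\bar\partial\big((\theta\circ\Phi)k_x\big),\qquad \varphi=n\log|\Phi-\Phi(x)|^2+\log(1+|\Phi|^2).$$
Then $i\bar\beta\wedge\beta\le H\,i\partial\bar\partial\varphi$, where $H=C|k_x|^2$ on $D\cap\{1/2\le|\Phi|\le3/4\}$ and $H=0$ elsewhere. Hörmander's theorem, in the form given in the appendix of [B2], provides $u$ on $\mathbb C^n$ with $\bar\partial u=\beta$ and
$$\int|u|^2e^{-\varphi}\le\int He^{-\varphi}\le C.$$
Since $u$ is holomorphic near $x$ and $e^{-\varphi}$ is not integrable there, $u(x)=0$. Hence $P=(\theta\circ\Phi)k_x-u$ belongs to $\mathcal P$, has norm at most $C$, and satisfies $|P(x)|^2=K_2(x)$. So $K_2\le C\sum|P_i|^2$ on $G$, where $\{P_i\}$ is an orthonormal basis of $\mathcal P$. Integrating over $G$ gives (2.2).

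Finally, Lemma 1.4 applied to $K(\cdot,x)$ gives $K_2(x)\le C\int_G|K(\zeta,x)|^2\,d\nu(\zeta)$ for $x\in V(y,r)$. Therefore
$$\hat\mu_{2,r}(y)\le C\int_GK_2\,B\mu\,d\nu\le C\sup B\mu.\qquad∎$$

## 3. Uniformly discrete sequences

We say that a sequence $\Gamma=\{z_j\}\subset D$ is *uniformly discrete* if the Green balls $U(z_j,r)$ are pairwise disjoint for some $r\in(0,1)$. In convex domains this is uniform discreteness for the Kobayashi distance. Put
$$N(y,r,\Gamma)=\operatorname{card}\{j:y\in U(z_j,r)\},\qquad \mu_{\Gamma,p}=\sum_jK_p(z_j)^{-1}\delta_{z_j}.$$
In strongly pseudoconvex domains $K_2^{-1}$ is comparable to $d^{\,n+1}$, so $\mu_{\Gamma,2}$ is comparable to the measure studied in [AS].

**Theorem 3.1:** *Let $D\subset\subset\mathbb C^n$ be pseudoconvex, $\Gamma$ a sequence in $D$, and $0<p\le2$.*

(i) *If $N(\cdot,r,\Gamma)$ is bounded for some $r$, and in particular if $\Gamma$ is a finite union of uniformly discrete sequences, then $\mu_{\Gamma,p}$ is a Carleson measure of $A^p(D)$.*

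(ii) *If $\partial D$ is Lipschitz and $\mu_{\Gamma,p}$ is a Carleson measure of $A^p(D)$, then $N(y,r,\Gamma)\le C_r\,\ell(y)^{n^2}$ for all $y$ and $r$.*

(iii) *If $\partial D$ is Lipschitz, $\alpha$ is as in (1.1), and $N(\cdot,r,\Gamma)$ is bounded for some $r$, then*
$$\sum_j\frac1{K_p(z_j)\,d(z_j)\,\ell(z_j)^{2+n/\alpha}}<+\infty.$$

*Proof:* For (i), sum the inequalities of Lemma 1.4 at the points $z_j$. For (ii), apply Theorem 2.2, noticing that $\hat\mu_{p,r}=N(\cdot,r,\Gamma)$ when $\mu=\mu_{\Gamma,p}$.

For (iii), Lemma 1.4 with $f\equiv1$ gives $K_p(z_j)^{-1}\le C\nu(U(z_j,r))$. By Lemma 1.2 the $j$-th term is then at most $C\int_{U(z_j,r)}d^{-1}\ell^{-2}\,d\nu$. The function $d^{-1}\ell^{-2}$ is integrable on a Lipschitz domain, and we are done. ∎

## 4. The logarithmic loss is necessary

In this section we prove Theorem 0.2. We first construct a weighted space in $\mathbb C^2$ with many reproducing kernels that are nearly orthogonal to a distinguished function. We then insert infinitely many such spaces into a single smooth domain.

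By the theorems of Lefschetz and Bertini, an abelian surface carries a smooth ample divisor. Its theta function (see [Mu]) gives, after a linear change of coordinates, an entire function $\vartheta\not\equiv0$ on $\mathbb C^2$ with the following properties: $d\vartheta\ne0$ on $\{\vartheta=0\}$, and
$$s(\zeta)=|\vartheta(\zeta)|\,e^{-|\zeta|^2/2}\le1$$
is periodic with respect to a lattice. Let $B_t\subset\mathbb C^2$ be the ball of center 0 and radius $t$. For large $L$ put
$$R=L^{2/7},\qquad\eta=L^{-1/14},\qquad h_L=|\vartheta|^2+e^{|\zeta|^2-L},\qquad d\sigma_L=\eta^{-4}e^{-|\zeta|^2}\mathbf 1_{B_{\eta R}}\,d\nu.$$
Notice that $\log h_L$ is plurisubharmonic. In this section constants do not depend on $L$.

**Lemma 4.1:** *Let $W$ be a positive continuous function on a bounded domain $\Omega\supset\overline{B}_{R+1}$, such that*
$$|h_LW-1|\le\frac1L\ \text{ on }B_R,\qquad h_LW\le2\ \text{ on }B_{R+1},\qquad\int_{\Omega\setminus B_{R+1}}e^{|\zeta|^2}W\,d\nu\le1.\tag{4.1}$$
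*If $L$ is large, then $\int|\vartheta|^2\,d\sigma_L\ge c\|\vartheta\|_W^2$, whereas $\int|f|^2\,d\sigma_L\le CL^{-1/7}$ for every normalized reproducing kernel $f$ of $A^2(\Omega,W\nu)$.*

*Proof:* Put $\kappa=|\vartheta|^2W$. By (4.1) we have $\|\vartheta\|_W^2=\int\kappa\le CR^4$, while periodicity gives $\int|\vartheta|^2\,d\sigma_L\ge cR^4$. This proves the first assertion.

For the second one, we shall show that every holomorphic $f$ with $\|f\|_W=1$ satisfies
$$\int|f|^2\,d\sigma_L\le C\Big(\frac{|\langle f,\vartheta\rangle_W|^2}{R^4}+\frac1R+\eta^2+\frac{R^2}{\eta^4L}\Big).\tag{4.2}$$
Let us first see why this suffices. For $x\in\Omega$, the function $e_x(\zeta)=\exp(\langle\zeta,x\rangle-|x|^2/2)$ satisfies $|e_x(x)|\ge|\vartheta(x)|$. Since the zeros of $\vartheta$ are smooth and periodic, it also satisfies
$$\|e_x\|_W^2\le1+2\int_{\mathbb C^2}\frac{e^{-|\zeta-x|^2}}{s^2+e^{-L}}\,d\nu\le CL.$$
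Hence the reproducing kernel satisfies $K_W(x,x)\ge c|\vartheta(x)|^2/L$. If $f$ is the normalized kernel at $x$, then $|\langle f,\vartheta\rangle_W|^2=|\vartheta(x)|^2/K_W(x,x)\le CL$. So every term in (4.2) is $O(L^{-1/7})$.

To prove (4.2), we approximate the meromorphic function $F=f/\vartheta$ by a holomorphic one. Choose a periodic, locally finite family of coordinate bidisks $\Delta_i$ of diameter less than 1, with concentric bidisks $\Delta_i''\subset\subset\Delta_i'\subset\subset\Delta_i$ such that the $\Delta_i''$ cover $\mathbb C^2$. We require that in each $\Delta_i$, with coordinates $(t_1,t_2)$, the function $s$ be comparable either to 1 or to $|t_2|$. For $\Delta_i\subset B_R$ put
$$a_i^2=\int_{\Delta_i}|F|^2\frac{s^2}{s^2+e^{-L}}\,d\nu.$$
By (4.1), $\sum a_i^2\le C$.

In bidisks of the first kind put $F_i=F$. In bidisks of the second kind write $F=b_i(t_1)/t_2+F_i$, with $b_i$ and $F_i$ holomorphic. The orthogonality of the powers of $t_2$ gives
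$$L\int|b_i|^2+\int|F_i|^2\frac{|t_2|^2}{|t_2|^2+e^{-L}}\le Ca_i^2.$$
In both cases we get, on $\Delta_i'$,
$$|F_i|\le Ca_i,\qquad s|F-F_i|\le Ca_iL^{-1/2}.$$
Since $1/s$ is locally integrable and $F_i-F_j$ is holomorphic, the submean property gives $|F_i-F_j|\le C(a_i+a_j)L^{-1/2}$ on $\Delta_i''\cap\Delta_j''$.

Glue the $F_i$ by a periodic partition of unity subordinate to $\{\Delta_i''\}$. We obtain a smooth function $\tilde F$ on $B'=B_{R-1}$ such that, with norms taken on $B'$,
$$\|\tilde F\|_2\le C,\qquad\|\bar\partial\tilde F\|_2+\|s(F-\tilde F)\|_2\le CL^{-1/2},\qquad\|F-\tilde F\|_1\le CR^2L^{-1/2}.$$
In the last estimate we used that there are $O(R^4)$ bidisks. Hörmander's theorem [Hö] gives $\tilde F=H+v$, with $H$ holomorphic and $\|v\|_2\le CRL^{-1/2}$. In particular $\|H\|_2\le C$.

Now $\langle f,\vartheta\rangle_W=\int_\Omega F\kappa$. By Cauchy–Schwarz, the contribution of $\Omega\setminus B'$ is at most $(\int_{\Omega\setminus B'}\kappa)^{1/2}\le CR^{3/2}$. On $B'$ we have
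$$F\kappa=H+v+(\kappa-1)\tilde F+\kappa(F-\tilde F),$$
and $\|\kappa-1\|_2\le CR^2/L$, because $|\kappa-1|\le L^{-1}+e^{-L}/(s^2+e^{-L})$. The mean value property of $H$ therefore gives
$$R^4|H(0)|\le C\big(|\langle f,\vartheta\rangle_W|+R^{3/2}+R^3L^{-1/2}\big).$$
Moreover $|H-H(0)|\le C\eta R^{-2}$ on $B_{\eta R}$. Hence
$$\int|f|^2\,d\sigma_L=\eta^{-4}\int_{B_{\eta R}}s^2|F|^2\,d\nu\le C\Big(R^4|H(0)|^2+\eta^2+\frac{R^2}{\eta^4L}\Big),$$
and (4.2) follows. ∎

*Proof of Theorem 0.2:* Define $\chi(t)=0$ for $t\le1$, and $\chi(1+t)=te^{-1/t}$ for $t>0$. This function is smooth, convex and nondecreasing. Its derivatives of positive order are bounded, and $\chi(t)\le t$ for $t\ge0$.

We shall choose a rapidly increasing sequence $L_j\ge e^j$. Put $R_j=L_j^{2/7}$ and $q_j=\lceil e^{20jL_j}\rceil$. For $z\in\mathbb C^2$ and $u\in\mathbb C$ with $|z|,|u|\le2$, define
$$h_j(z)=h_{L_j}(R_jz),\qquad\psi_j(z,u)=e^{-4jL_j}\,\chi\big(e^{2L_j}h_j(z)|u|^2\big).$$
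Each $\psi_j$ is plurisubharmonic. By the Cauchy estimates, if $L_j$ is large enough then $e^{-L_j}\le h_j\le e^{L_j}$ and $\|h_j\|_{C^j}\le e^{L_j}$. Consequently $\|\psi_j\|_{C^j}\le C_je^{-jL_j}\le e^{-L_j/2}$, again for large $L_j$. We also require $L_1$ to be large, and
$$L_{j+1}\ge3L_j,\qquad q_j^2\sum_{i>j}e^{-L_i/2}\le1/L_j.$$
Set
$$\Psi=\chi(|z|^2)+\chi(|u|^2)+\sum_j\psi_j,\qquad D=\{(z,u,w):|z|,|u|<2,\ |w|^2+\Psi(z,u)<1\}.$$
The function $|w|^2+\Psi$ is smooth and plurisubharmonic. It is $C^1$-close to a convex function with minimum 0, and $\chi(4)>1$. Hence $D\subset\subset\mathbb C^4$ is a pseudoconvex domain with smooth boundary. It lies over the ball $\Omega_0=\{\chi(|z|^2)<1\}$, with complete Reinhardt fibers.

Fix $j$, and write $L=L_j$ and $R=R_j$. For $q\ge1$ put
$$I_q(z)=\frac1\pi\int_{|u|<2}(1-\Psi(z,u))_+^q\,d\nu(u),\qquad W_q(\zeta)=e^{2L}I_q(\zeta/R).$$
We claim that $W_q$ satisfies (4.1) on $R\Omega_0$ whenever $q_j^{1/2}\le q\le q_j^2$. Put $\tau(z)=e^{-2L}/h_j(z)\in[e^{-3L},e^{-L}]$.

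- If $|z|\le1$ and $|u|^2\le\tau$, only the $\psi_i$ with $i>j$ contribute to $\Psi$. So $q\Psi\le1/L$, and $I_q\ge(1-1/L)\tau$ for $|z|\le1$.
- If $|u|^2\ge(1+\frac1{2L})\tau$, then $q\Psi\ge qe^{-4jL}\chi(1+\frac1{2L})\ge e^{3L}$. So $I_q\le(1+1/L)\tau$ everywhere.
- If $|z|\ge1+1/R$, then again $q\Psi\ge e^{3L}$. So $I_q\le4\exp(-e^{3L})$ there.

Since $h_L(\zeta)W_q(\zeta)=(I_q/\tau)(\zeta/R)$, the claim follows.

Define a measure $\mu_j$ on $D$ by
$$\int\phi\,d\mu_j=\frac{\pi^2}{q_jR^4e^{2L}}\int\!\!\int_0^{2\pi}\phi\Big(\frac\zeta R,\,0,\,\sqrt{1-1/q_j}\,e^{i\theta}\Big)\frac{d\theta}{2\pi}\,d\sigma_L(\zeta).$$
The space $A^2(D)$ is the orthogonal sum of the spaces of functions $f(Rz)\,u^lw^{q-1}$, with $l\ge0$ and $q\ge1$. These summands are orthogonal in $L^2(\mu_j)$ too, and those with $l>0$ vanish $\mu_j$-almost everywhere. For $\mathbf f=f(Rz)w^{q-1}$, integration in $w$ and $u$ gives
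$$\frac{\int|\mathbf f|^2\,d\mu_j}{\|\mathbf f\|_2^2}=\theta_q\,\frac{\int|f|^2\,d\sigma_L}{\|f\|_{W_q}^2},\qquad\theta_q=\frac q{q_j}\Big(1-\frac1{q_j}\Big)^{q-1}\le1.\tag{4.3}$$
Taking $q=q_j$ and $f=\vartheta$, Lemma 4.1 shows that the Carleson constant of $\mu_j$ is at least $c$.

The component of a Bergman kernel of $D$ in the summand $(0,q)$ corresponds to a multiple of a reproducing kernel of $A^2(R\Omega_0,W_q\nu)$. We estimate (4.3) on such components in three ranges.

- For $q_j^{1/2}\le q\le q_j^2$, Lemma 4.1 gives the bound $CL^{-1/7}$.
- For $q<q_j^{1/2}$ we have $W_q\ge W_{q_j}\ge e^{-|\zeta|^2}/4$ on $B_R$. So (4.3) is at most $4Lq_j^{-1/2}$.
- For $q>q_j^2$, notice that $\Psi\le2|u|^2$ when $|z|\le1$, so that $W_q\ge1/(4q)$ on $B_R$. So (4.3) is at most $4Lq^2e^{1-\sqrt q}$.

By orthogonality, $B\mu_j\le CL_j^{-1/7}$ on the whole of $D$.

The measure $\mu=\sum j^{-2}L_j^{1/7}\mu_j$ is therefore finite, with bounded Berezin transform. On the support of $\mu_j$ the defining function $|w|^2+\Psi-1$ equals $-1/q_j$, so $\ell\le CjL_j$ there. Hence, for $0\le\gamma<1/7$, the Carleson constant of $\ell^{-\gamma}\mu$ is at least $c\,j^{-2-\gamma}L_j^{1/7-\gamma}$ for every $j$. This tends to infinity, and the theorem follows. ∎

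**Remark 4.1:** The exponent in Theorem 0.1 must grow with the dimension. On the Lipschitz domain $D^m\subset\mathbb C^{4m}$, the measure $\sum j^{-2}L_j^{m/7}\mu_j^{\otimes m}$ has bounded Berezin transform, and the same argument excludes every exponent smaller than $m/7$. Thus for $n=4m$ the best exponent lies between $n/28$ and $n^2$.
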